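\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\G}{\widehat G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Transition kernels and traces on compact groups]{Transition kernels and traces of central convolution semigroups on compact groups---a proof by Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Applebaum's Fourier expansions and trace formulae for convolution semigroups of central symmetric measures on a compact group. They are all instances of Parseval's identity for two translates of the density at half the time. The proof uses no theory of integral operators and no tail estimate, and it requires only that this one density be square-integrable. We also give direct proofs of the accompanying results on symbols, regularity and small time asymptotics.
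\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of a compact Lie group is a series of characters, and its value at the neutral element is the trace of the heat semigroup. These facts survive when Brownian motion is replaced by a process with jumps. Applebaum \cite{App} established them for all convolution semigroups of central symmetric measures with sufficiently regular densities. He also expressed the trace on central functions as an integral over commutators, and obtained an inequality by comparing the two traces. We regard these results (Theorems 5.1--5.4 of \cite{App} and their corollaries) as the main theorem of that paper, which does not itself single one out.

The proof in \cite{App} draws on a criterion for square-integrable densities \cite{AppL2}, a trace-class criterion \cite{AppTr} and the product formula for characters. It treats the expansions separately, and assumes continuity of the density for several of its conclusions. Liao \cite[Theorem 2]{Liao} proves uniform convergence of the Fourier series of the density by splitting the time and estimating the tail with the Cauchy--Schwarz inequality. His argument needs neither centrality nor symmetry, and it is the one used in the later work of Applebaum and Le Ngan \cite{AN}. For subordinate Brownian motion, Ba\~nuelos and Baudoin \cite{BB} start from the uniformly convergent expansion of the heat kernel, and find the trace by factorizing the semigroup into Hilbert--Schmidt operators. General eigenfunction expansions of Markov kernels go back to Getoor \cite{Get}.

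Our aim is to replace these separate steps by one identity. The transition kernel at time $t$ is the inner product of two translates of the density at time $t/2$, and the Fourier coefficients of these translates are known. Parseval's identity in $L^2(G)$ therefore gives the first expansion, and in the subspace of central functions it gives the second. Both hold at every point from the outset, so no tail has to be estimated and no almost everywhere identity has to be upgraded. The traces are read off on the diagonal, and the inequality says that a squared distance is nonnegative.

Writing a kernel as such an inner product is a classical device (see, e.g., the construction of the heat kernel in \cite[Chapter 7]{Gri}), and the halving of time also underlies \cite{Liao,BB}. Moreover the formula for the trace in $L^2(G)$, taken alone, already has a very short proof by Hilbert--Schmidt factorization. The simplification we offer is for the theorem as a whole, which needs only this device, Schur's lemma and the Peter--Weyl theorem.

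The paper is arranged as follows. Section 2 fixes notation and Section 3 contains the main theorem and its entire proof. The remaining sections are not used in that proof. They are included so that the other principal results of \cite{App} are also covered. Section 4 treats the symbols of the semigroup and its generator, and Section 5 the regularity of densities. In Section 6 a single Riemann sum gives the three small time asymptotics computed in \cite{App}, together with the general formula conjectured there. That conjecture was first proved in \cite{BB}, for all compact manifolds, from Weyl's law and Karamata's theorem. We use neither.

\section{Central measures and convolution semigroups}

Let $G$ be a compact Hausdorff group with neutral element $e$. Measures are regular Borel measures, densities are taken with respect to normalized Haar measure, and $\la f_1,f_2\ra=\int_G f_1\overline{f_2}$. The space $L^2_c(G)$ of conjugation-invariant elements of $L^2(G)$ is the range of the orthogonal projection
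\[
Pf(x)=\int_G f(g^{-1}xg)\,dg .
\]
Each $\pi$ in the unitary dual $\G$ is realized by unitary matrices $(\pi_{ij})$ of size $d_\pi$, and has character $\chi_\pi=\tr\pi$. We use the Peter--Weyl theorem in the following form \cite[Chapter 5]{Fol}. The functions $d_\pi^{1/2}\pi_{ij}$ are an orthonormal basis of $L^2(G)$, and the $\chi_\pi$ are an orthonormal basis of $L^2_c(G)$. The $\pi_{ij}$ span a dense subspace of $C(G)$, and in particular they separate points.

A probability measure $\mu$ is \emph{central} if it is invariant under conjugation, and \emph{symmetric} if it is invariant under inversion. Its Fourier transform is $\widehat\mu(\pi)=\int_G\pi(g)\,\mu(dg)$. A \emph{convolution semigroup} is a weakly continuous family $(\mu_t,t\ge0)$ of probability measures with $\mu_0=\delta_e$ and $\mu_{s+t}=\mu_s*\mu_t$. Its \emph{Hunt semigroup}
\[
T_tf(\sigma)=\int_G f(\sigma g)\,\mu_t(dg)
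\]
acts by contractions on $C(G)$ and on $L^2(G)$. The matrices $\widehat{\mu_t}(\pi)$ form a continuous semigroup of contractions starting at $I$, so $\widehat{\mu_t}(\pi)=e^{t\mathcal L_\pi}$ for some matrix $\mathcal L_\pi$.

If every $\mu_t$ is central and symmetric, then $\widehat{\mu_t}(\pi)$ commutes with $\pi(G)$ and is self-adjoint. By Schur's lemma it is a real scalar, and so
\begin{equation}\label{scalar}
\widehat{\mu_t}(\pi)=e^{t\alpha_\pi}I\qquad\text{with }\alpha_\pi\le0 .
\end{equation}

\section{Transition densities and traces}

We write $\Tr$ and $\Tr_c$ for the traces in $L^2(G)$ and $L^2_c(G)$.

\begin{theorem}\label{main}
Let $(\mu_t,t\ge0)$ be a convolution semigroup of central symmetric measures on a compact group $G$.
\begin{enumerate}
\item For all $t\ge0$, $T_t\pi_{ij}=e^{t\alpha_\pi}\pi_{ij}$ and $T_t\chi_\pi=e^{t\alpha_\pi}\chi_\pi$. These are complete orthogonal sets of eigenvectors in $L^2(G)$ and $L^2_c(G)$, respectively.
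\end{enumerate}
Now fix $t>0$ and suppose that $\mu_{t/2}$ has a square-integrable density. Then $\mu_t$ has a continuous density $k_t$, and the following hold with $h_t(\sigma,\tau):=k_t(\sigma^{-1}\tau)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item For all $\sigma,\tau\in G$,
\begin{gather}
h_t(\sigma,\tau)=\sum_{\pi\in\G}d_\pi e^{t\alpha_\pi}\sum_{i,j=1}^{d_\pi}\overline{\pi_{ij}(\sigma)}\,\pi_{ij}(\tau)
=\sum_{\pi\in\G}d_\pi e^{t\alpha_\pi}\chi_\pi(\sigma^{-1}\tau),\label{exp1}\\
\int_G h_t(g^{-1}\sigma,\tau g^{-1})\,dg=\sum_{\pi\in\G}e^{t\alpha_\pi}\overline{\chi_\pi(\sigma)}\,\chi_\pi(\tau),\label{exp2}
\end{gather}
and the series over $\G$ converge absolutely and uniformly.
\item The operator $T_t$ is trace-class, and
\begin{gather}
\Tr(T_t)=\sum_{\pi\in\G}d_\pi^2e^{t\alpha_\pi}=k_t(e),\label{tr1}\\
\Tr_c(T_t)=\sum_{\pi\in\G}e^{t\alpha_\pi}=\int_G\int_G k_t(\tau^{-1}g\tau g^{-1})\,dg\,d\tau.\label{tr2}
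\end{gather}
\item We have $k_t(\sigma)<k_t(e)$ for all $\sigma\ne e$. Consequently the double integral in \eqref{tr2} is at most $k_t(e)$, with equality if and only if $G$ is abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{scalar}, $\int_G\pi(\sigma g)\,\mu_t(dg)=e^{t\alpha_\pi}\pi(\sigma)$. Taking entries and traces gives (1), completeness being the Peter--Weyl theorem.

Let $k$ be the density of $\mu_{t/2}$, so that $k_t:=k*k$ is a density of $\mu_t$. Put $v_\sigma(x):=k(\sigma^{-1}x)$. The substitution $x=\sigma y$ and the symmetry of $k$ give, for all $f\in C(G)$ and $\sigma,\tau\in G$,
\begin{equation}\label{gram}
\la f,v_\sigma\ra=T_{t/2}f(\sigma),\qquad
\la v_\sigma,v_\tau\ra=\int_G k(y)k(y^{-1}\sigma^{-1}\tau)\,dy=k_t(\sigma^{-1}\tau).
\end{equation}
Since translation is continuous in $L^2(G)$, $k_t$ is continuous. Since $k$ is central, $v_\tau(g^{-1}xg)=v_{g\tau g^{-1}}(x)$, and hence
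\[
\la v_\sigma,Pv_\tau\ra=\int_G k_t(\sigma^{-1}g\tau g^{-1})\,dg=\int_G h_t(g^{-1}\sigma,\tau g^{-1})\,dg .
\]

Let $\Phi$ be either of the two Peter--Weyl bases, and let $Q$ be the orthogonal projection onto its closed span, so that $Q=I$ or $Q=P$. Write $\alpha_\phi=\alpha_\pi$ when $\phi\in\Phi$ comes from $\pi$. By (1) and \eqref{gram}, $\la\phi,v_\sigma\ra=e^{t\alpha_\phi/2}\phi(\sigma)$. Parseval's identity thus reads
\begin{equation}\label{key}
\la v_\sigma,Qv_\tau\ra=\sum_{\phi\in\Phi}e^{t\alpha_\phi}\,\overline{\phi(\sigma)}\,\phi(\tau)\qquad\text{for all }\sigma,\tau\in G.
\end{equation}
For $Q=I$ this is \eqref{exp1}, and for $Q=P$ it is \eqref{exp2}.

At $\sigma=\tau=e$, \eqref{exp1} says that $\sum_\pi d_\pi^2e^{t\alpha_\pi}=k_t(e)<\infty$. By (1), $T_t$ is diagonal with positive eigenvalues and this is their sum, so $T_t$ is trace-class and \eqref{tr1} holds. As $|\chi_\pi|\le d_\pi$, the same sum dominates the series in (2), which gives their uniform convergence. Integrating \eqref{exp2} along $\sigma=\tau$ gives \eqref{tr2}.

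Finally, \eqref{gram} shows that
\[
k_t(e)-k_t(\sigma)=\tfrac12\|v_e-v_\sigma\|^2\ge0 .
\]
If $v_\sigma=v_e$, pairing with the $\pi_{ij}$ yields $\pi(\sigma)=I$ for every $\pi$, and so $\sigma=e$. The integrand in \eqref{tr2} is therefore a continuous function which is at most $k_t(e)$, with equality exactly where $g$ and $\tau$ commute. Haar measure has full support, and (4) follows.
\end{proof}

In \cite{App} every $\mu_t$ with $t>0$ is assumed to have a square-integrable density, so Theorem \ref{main} applies there at all positive times.

\section{Symbols of the semigroup and its generator}

In this section the convolution semigroup need not be central or symmetric. Let $\mathcal A$ be the generator of $(T_t,t\ge0)$ in $L^2(G)$, and put $\widehat f(\pi):=\int_G\pi(x^{-1})f(x)\,dx$. An operator $S$ is \emph{pseudo-differential with symbol} $s(\pi)$ if $\widehat{Sf}(\pi)=s(\pi)\widehat f(\pi)$ for all $f\in\Dom(S)$ and $\pi\in\G$. The next result comprises Theorems 4.1 and 4.2 and Proposition 4.1 of \cite{App}. Symbols of generators are also found by differentiation in \cite{AppPs}.

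\begin{theorem}\label{symbol}
For $t\ge0$ and $z>0$, the operators $T_t$, $\mathcal A$ and $(z-\mathcal A)^{-1}$ are pseudo-differential with symbols $\widehat{\mu_t}(\pi)$, $\mathcal L_\pi$ and $(z-\mathcal L_\pi)^{-1}$.
\end{theorem}

\begin{proof}
For $f\in C(G)$, Fubini's theorem and the substitution $x=\sigma g$ give
\[
\widehat{T_tf}(\pi)=\int_G\int_G\pi(gx^{-1})f(x)\,dx\,\mu_t(dg)=e^{t\mathcal L_\pi}\widehat f(\pi).
\]
The map $f\mapsto\widehat f(\pi)$ is continuous on $L^2(G)$. So the identity extends to $L^2(G)$, and for $f\in\Dom(\mathcal A)$ it can be differentiated at $t=0$. This gives the symbol of $\mathcal A$. Applying it to $(z-\mathcal A)^{-1}f$ gives the last symbol; here $z-\mathcal L_\pi$ is invertible because the $e^{t\mathcal L_\pi}$ are contractions.
\end{proof}

From now on $G$ is a compact Lie group, and its Lie algebra $\mathfrak g$ carries an Ad-invariant inner product. For any orthonormal basis $(X_i)$ we have the Casimir identity $\sum_i d\pi(X_i)^2=-\kappa_\pi I$. The matrices $d\pi(X_i)$ are skew-adjoint, so in operator norm
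\begin{equation}\label{cas}
\|d\pi(X)\|\le\kappa_\pi^{1/2}|X|\qquad(X\in\mathfrak g).
\end{equation}
The Sobolev space $\mathcal H_p(G)$ has squared norm $\sum_\pi d_\pi(1+\kappa_\pi)^p\|\widehat f(\pi)\|_{\hs}^2$, where $\|\cdot\|_{\hs}$ is the Hilbert--Schmidt norm. The following contains Theorem 4.3 of \cite{App}, which concerns a special class of semigroups. The Taylor expansion in the proof is the one behind Hunt's formula \cite{Hunt}, but we do not need that formula.

\begin{theorem}
For $p\ge2$, $\mathcal H_p(G)\subseteq\Dom(\mathcal A)$ and $\mathcal A$ is bounded from $\mathcal H_p(G)$ to $\mathcal H_{p-2}(G)$.
\end{theorem}

\begin{proof}
Realize $G$ as a closed subgroup of some $U(N)$. Let $X(g)$ be the image of $g-I$ under a fixed real-linear projection onto $\mathfrak g$, and let
\[
q(g):=\|g-I\|_{\hs}^2=-2\operatorname{Re}\tr(g-I).
\]
There is a constant $C$, independent of $\pi$ and $g$, such that
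\[
\|\pi(g)-I-d\pi(X(g))\|\le C(1+\kappa_\pi)\,q(g).
\]
Indeed, near $e$ we have $g=\exp Y$ with $|Y|^2=O(q(g))$ and $X(g)-Y=O(|Y|^2)$. The bound then follows from \eqref{cas} and the inequality $\|e^B-I-B\|\le\frac12\|B\|^2$ for skew-adjoint $B$. Away from $e$ it follows from \eqref{cas}, since $X$ is bounded and $q$ is bounded below.

The matrices $\int_G g\,\mu_t(dg)$ form a continuous semigroup, so $\int_G(g-I)\,\mu_t(dg)=O(t)$. Both $X$ and $q$ are real-linear in $g-I$, so their integrals are $O(t)$ too. Integrating the bound above, we obtain
\[
\|t^{-1}(e^{t\mathcal L_\pi}-I)\|\le C'(1+\kappa_\pi)\qquad(0<t\le1,\ \pi\in\G).
\]
By Theorem \ref{symbol}, Plancherel's identity and dominated convergence, $t^{-1}(T_tf-f)$ converges in $L^2(G)$ for each $f\in\mathcal H_2(G)$. Letting $t\to0$ also gives $\|\mathcal L_\pi\|\le C'(1+\kappa_\pi)$, which proves boundedness.
\end{proof}

\section{Regularity of densities}

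In the last two sections $G$ is a compact connected Lie group of dimension $d\ge1$ and rank $r$.

\subsection{Highest weights}
We recall some standard facts \cite[Chapter V]{Kna}. Identify the dual of the Lie algebra of a maximal torus isometrically with $\R^r$. Let $\Lambda$ be the weight lattice, $D$ the closed dominant chamber and $\rho$ half the sum of the $m=(d-r)/2$ positive roots. Highest weights identify $\G$ with $\Lambda\cap D$, and
\[
d_\lambda=w(\lambda+\rho),\qquad w(x):=\prod_{\beta>0}\frac{\la x,\beta\ra}{\la\rho,\beta\ra},\qquad
\kappa_\lambda=|\lambda|^2+2\la\lambda,\rho\ra ,
\]
where the product is over the positive roots. Thus $w$ is a homogeneous polynomial of degree $m$, and
\begin{equation}\label{kappa}
|\lambda|\le\kappa_\lambda^{1/2}\le|\lambda|+|\rho|.
\end{equation}
Comparison with $\sum_{\lambda\in\Lambda}(1+|\lambda|)^{2m-2a}$ shows that
\begin{equation}\label{zeta}
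\sum_{\pi\in\G}d_\pi^2(1+\kappa_\pi)^{-a}<\infty\qquad\text{if }2a>d .
\end{equation}

\subsection{Three criteria}
The following is Proposition 3.1 of \cite{App}. The argument is the usual one for Fourier series.

\begin{prop}\label{reg}
Let $\mu$ be a probability measure with $\widehat\mu(\pi)=c_\pi I$ for all $\pi\in\G$. Then $\mu$ has
\begin{enumerate}
\item a square-integrable density if and only if $\sum_\pi d_\pi^2|c_\pi|^2<\infty$;
\item a continuous density if $\sum_\pi d_\pi^2|c_\pi|<\infty$;
\item a $C^n$ density if $\sum_\pi d_\pi^2(1+\kappa_\pi)^p|c_\pi|^2<\infty$ for some $p>n+d/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Necessity in (1) is Bessel's inequality. The series $\sum_\pi d_\pi\overline{c_\pi}\chi_\pi$ converges in $L^2(G)$ under the condition in (1), and uniformly under that in (2). Its sum $k$ satisfies $\la k,\pi_{ij}\ra=\int_G\overline{\pi_{ij}}\,d\mu$ for all $\pi,i,j$, and so is a density of $\mu$. By \eqref{cas}, each derivative of $\chi_\pi$ along at most $n$ unit left-invariant vector fields is bounded by $d_\pi(1+\kappa_\pi)^{n/2}$. In case (3), $\sum_\pi d_\pi^2|c_\pi|(1+\kappa_\pi)^{n/2}<\infty$ by the Cauchy--Schwarz inequality and \eqref{zeta} with $a=p-n$. Hence the series may be differentiated $n$ times.
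\end{proof}

\subsection{Examples}\label{ex}
Let $c_\pi=\exp\{-\eta(\kappa_\pi^{1/2})\}$ with $\eta\ge0$. If $\eta(u)$ is eventually bounded below by a positive power of $u$, then \eqref{zeta} and Proposition \ref{reg}(3) give a $C^\infty$ density. This covers exponents with a Gaussian component, stable exponents and the relativistic exponent $\eta(u)=(u^2+M^2)^{1/2}-M$. For the Laplace distribution, $c_\pi=(1+b^2\kappa_\pi)^{-1}$ with $b>0$, and \eqref{zeta} with $a=2$ gives a square-integrable density when $d\le3$.

\section{Small time behaviour at the neutral element}

Let $dx$ be Lebesgue measure on $\R^r$, scaled so that a fundamental cell of $\Lambda$ has measure one. For the heat kernel, the passage from a sum over weights to an integral is classical (see, e.g., \cite{Hong}).

\begin{theorem}\label{asy}
Let $(\mu_t,t\ge0)$ be a convolution semigroup with $\widehat{\mu_t}(\pi)=\exp\{-t\eta(\kappa_\pi^{1/2})\}I$, where $\eta\ge0$ and $\eta(u)\sim bu^\gamma$ as $u\to\infty$ for some $b,\gamma>0$. Then $\mu_t$ has a smooth density $k_t$ for each $t>0$, and
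\[
k_t(e)\sim C(bt)^{-d/\gamma}\quad\text{as }t\to0,\qquad\text{where }C=\int_D w(x)^2e^{-|x|^\gamma}\,dx .
\]
\end{theorem}

\begin{proof}
Smoothness was shown in Section \ref{ex}. The measures are central and symmetric because their transforms are real scalars. Put $\varepsilon=(bt)^{1/\gamma}$. By \eqref{tr1} and the homogeneity of $w$,
\[
\varepsilon^dk_t(e)=\varepsilon^r\sum_{\lambda\in\Lambda\cap D}w(\varepsilon\lambda+\varepsilon\rho)^2\exp\{-t\eta(\kappa_\lambda^{1/2})\}.
\]
Fix a half-open fundamental parallelepiped $F$ of $\Lambda$ containing $0$, and let $R$ be its diameter. The right-hand side is the integral of the step function $f_\varepsilon$ which equals the $\lambda$th summand on $\varepsilon(\lambda+F)$ for $\lambda\in\Lambda\cap D$, and vanishes elsewhere.

On such a cell $|x-\varepsilon\lambda|\le\varepsilon R$. Hence \eqref{kappa} and the hypothesis on $\eta$ give $f_\varepsilon(x)\to1_D(x)w(x)^2e^{-|x|^\gamma}$ for every $x\ne0$ off the boundary of $D$. There is also a constant $K$ with $\eta(u)\ge\frac12bu^\gamma-K$ for all $u\ge0$. So for $\varepsilon\le1$,
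\[
0\le f_\varepsilon(x)\le K'(1+|x|)^{2m}\exp\{-\tfrac12(|x|-R)_+^\gamma\}
\]
with $K'$ independent of $\varepsilon$. Dominated convergence completes the proof.
\end{proof}

We finish with the Cauchy exponent $\eta(u)=bu$, using the normalizations of \cite[Section 6]{App}. The relativistic exponent has the same asymptotics with $b=1$.

\begin{example}
For $G=\R^d/\Z^d$ we have $\Lambda=2\pi\Z^d$, $D=\R^d$ and $w=1$. Polar coordinates and the duplication formula give
\[
k_t(e)\sim\frac{\Gamma((d+1)/2)}{\pi^{(d+1)/2}}\,(bt)^{-d}.
\]
\end{example}

\begin{example}
For $G=\mathrm{SU}(2)$ we have $\Lambda=\Z$, $\rho=1$ and $w(x)=x$. Thus $C=\int_0^\infty x^2e^{-x}\,dx=2$ and $k_t(e)\sim2(bt)^{-3}$.
\end{example}

\begin{example}
For $G=\mathrm{SO}(3)$ we have $\Lambda=\Z$, $\rho=\frac12$ and $w(x)=2x$. Thus $C=8$ and $k_t(e)\sim8(bt)^{-3}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AppL2} D. Applebaum, Probability measures on compact groups which have square-integrable densities, \emph{Bull. London Math. Soc.} \textbf{40} (2008), 1038--1044.

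\bibitem{AppTr} D. Applebaum, Some $L^2$ properties of semigroups of measures on Lie groups, \emph{Semigroup Forum} \textbf{79} (2009), 217--228.

\bibitem{App} D. Applebaum, Infinitely divisible central probability measures on compact Lie groups---regularity, semigroups and transition kernels, \emph{Ann. Probab.} \textbf{39} (2011), 2474--2496.

\bibitem{AppPs} D. Applebaum, Pseudo differential operators and Markov semigroups on compact Lie groups, \emph{J. Math. Anal. Appl.} \textbf{384} (2011), 331--348.

\bibitem{AN} D. Applebaum and T. Le Ngan, Transition densities and traces for invariant Feller processes on compact symmetric spaces, arXiv:1703.00334.

\bibitem{BB} R. Ba\~nuelos and F. Baudoin, Trace asymptotics for subordinate semigroups, arXiv:1308.4944.

\bibitem{Fol} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, 1995.

\bibitem{Get} R. K. Getoor, Markov operators and their associated semi-groups, \emph{Pacific J. Math.} \textbf{9} (1959), 449--472.

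\bibitem{Gri} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, Amer. Math. Soc. and International Press, 2009.

\bibitem{Hong} S. Hong, Harish-Chandra's volume formula via Weyl's law and Euler--Maclaurin formula, arXiv:1111.2749.

\bibitem{Hunt} G. A. Hunt, Semi-groups of measures on Lie groups, \emph{Trans. Amer. Math. Soc.} \textbf{81} (1956), 264--293.

\bibitem{Kna} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Liao} M. Liao, L\'evy processes and Fourier analysis on compact Lie groups, \emph{Ann. Probab.} \textbf{32} (2004), 1553--1573.

\end{thebibliography}

\end{document}
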